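# Two test functions for the transition from homogenization to averaging in cellular flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda$ be the principal Dirichlet eigenvalue of $-\Delta+Av\cdot\nabla$ on a square of $L^2$ cells of the standard cellular flow. Iyer, Komorowski, Novikov and Ryzhik determined the order of $\lambda$ in two regimes, one on each side of $A=L^4$. We give a short, self-contained proof that $\lambda\asymp\min\{1,\sqrt{1+A}/L^2\}$ for all $A\ge0$ and all even $L$. This contains their theorem and closes the gap between the two regimes. The proof tests the equation against two explicit boundary-layer functions. We also reprove and sharpen their exit-time estimates.

## 1. Introduction

Write $z=(x,y)$ and $\nabla^\perp=(-\partial_y,\partial_x)$. Put
$$
H=\tfrac1\pi\sin\pi x\,\sin\pi y,\qquad
v=\nabla^\perp H=(-\sin\pi x\cos\pi y,\ \cos\pi x\sin\pi y),\qquad
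\mathcal L=-\Delta+Av\cdot\nabla .
$$
Let $L=2N$ be a positive even integer and $D=(-N,N)^2$. The principal eigenpair $(\lambda,\varphi)$ and the mean exit time $\tau$ are defined by
$$
\mathcal L\varphi=\lambda\varphi,\quad \varphi>0,\quad \mathcal L\tau=1\quad\text{in }D,
\qquad \varphi=\tau=0\quad\text{on }\partial D .
$$

### Known results

The main theorem of Iyer, Komorowski, Novikov and Ryzhik has two parts [1, Theorems 1.1 and 1.2]. We use the numbering of the arXiv version.

* **Averaging regime.** If $A\to\infty$ and $\liminf \sqrt A/(L^2\log A\log L)>0$, then $\lambda\asymp1$.
* **Homogenization regime.** If $L\to\infty$ and $A\asymp L^{4-\alpha}$ with $0<\alpha\le4$, then $\lambda\asymp\sqrt A/L^2$.

The restriction $\alpha\le4$ is implicit in [1]. It is necessary, since $\lambda\ge2\pi^2/L^2$ for every $A$.

Their proof of the first part uses oscillation estimates along streamlines, an optimization over lattice paths, and a drift-independent $L^\infty$ estimate. Their proof of the second part uses a two-scale expansion to second order, known boundary-layer asymptotics of the first corrector, and a chain of barriers in discs, annuli and thin rectangles.

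For fixed $L$, the limit of $\lambda$ as $A\to\infty$ is due to Berestycki, Hamel and Nadirashvili [2]. The order $\sqrt A$ of the effective diffusivity goes back to Childress [3]; for proofs see Fannjiang and Papanicolaou [4] and Heinze [5].

After [1], Hairer, Koralov and Pajor-Gyulai [6] found the limits of the associated diffusion and Poisson problem for general cellular flows, including at $A\asymp L^4$. They use Freidlin–Wentzell averaging and a Markov chain on the separatrices. Iyer and Zhou [7] used couplings to bound the mixing time of a cut-off cellular flow on the torus. I know of no other proof of the eigenvalue theorem of [1].

### What is new

Throughout, $c$ and $C$ denote positive absolute constants.

**Theorem 1.** *For every $A\ge0$ and every even $L\ge2$,*
$$
c\min\Big\{1,\frac{\sqrt{1+A}}{L^2}\Big\}\le\lambda\le C\min\Big\{1,\frac{\sqrt{1+A}}{L^2}\Big\}. \tag{1}
$$
*Moreover, for $A>0$,*
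$$
0\le 2\pi^2-\lambda\le CLA^{-1/4}. \tag{2}
$$

Both parts of the theorem of [1] are special cases of (1), which also covers the whole range between them. Estimate (2) shows that $\lambda$ tends to the one-cell eigenvalue $2\pi^2$ whenever $A/L^4\to\infty$. This limit is stated in [1] under a stronger hypothesis and without a rate.

Sections 2 and 3 contain the complete proof of Theorem 1. Apart from basic facts about principal eigenfunctions, it uses only integration by parts, the Cauchy–Schwarz and Poincaré inequalities, and Rellich's theorem on the unit square. It needs no corrector, effective diffusivity, curvilinear coordinates or barrier.

The paper [1] also contains companion results on exit times, which we recover in Sections 4–6. Let $\sigma$ be the trace of the effective diffusion matrix, defined in Section 4. Let $\tau_R$ solve $\mathcal L\tau_R=1$ in the disc $B_R=\{|z|<R\}$ with zero boundary values.

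**Theorem 2.** *There is an absolute constant $A_0$ such that the following hold for $A\ge A_0$.*

*(a) We have $c\sqrt A\le\sigma\le C\sqrt A$, and for every $R\ge1$,*
$$
\Big|\tau_R(z)-\frac{R^2-|z|^2}{2\sigma}\Big|\le C\Big(\frac R{\sqrt A}+\log A\Big)\quad\text{in }B_R .
$$

*(b) Let $\eta=L^2A^{-1/2}\log A$. Then $\tau\le C\eta$ on $\{H=0\}\cap D$, and $\tau\le C(1+\eta)$ in $D$.*

The bounds on $\sigma$ are classical. We include their short proof to keep the paper self-contained.

Test functions concentrated in a layer of width $A^{-1/2}$ were used for the effective diffusivity in [4, 5]. The substitution $u=\log\varphi$ in Section 3 gives the easy half of the variational principles of Donsker–Varadhan [8] and Holland [9]; see also [2]. The new ingredients are the two particular test functions and their direct application to the eigenfunction. They use the explicit form of $H$, for which the theorems of [1] are stated.

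### Conventions

A *cell* is a unit square with integer vertices. Its sides are *edges*, and $\nu$ is its outer normal. The field $v$ is divergence free and tangent to every edge. We have
$$
v\cdot\nabla H=0,\qquad -\Delta H=2\pi^2H,\qquad
s:=\sin^2\pi x+\sin^2\pi y=|\nabla H|^2+2\pi^2H^2 .
$$

Reflections in the lines $x=k$ and $y=k$, for $k\in\mathbb Z$, commute with $\mathcal L$. A unit translation along either axis replaces $v$ by $-v$, and so does the exchange of $x$ and $y$.

By odd reflection and interior regularity, $\varphi$ is smooth on $\overline D$. Normalize $\int_D\varphi^2=1$. Multiplying the equation by $\varphi$ gives
$$
\int_D|\nabla\varphi|^2=\lambda . \tag{3}
$$
In particular $\lambda\ge2\pi^2/L^2$.

## 2. The lower bound

For an edge $e$, define
$$
m_e(u)=\int_e u\,|\nabla H|\,d\ell .
$$
The weight $|\nabla H|$ equals $|\sin\pi y|$ on vertical edges and $|\sin\pi x|$ on horizontal ones. The first test function shows that these integrals nearly agree on opposite edges of a cell.

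**Lemma 3.** *Let $A>0$, let $e,e'$ be opposite edges of a cell $Q$, and let $u\in C^2(\overline Q)$. Then*
$$
|m_{e'}(u)-m_e(u)|^2\le \frac C{\sqrt A}\int_Q\big(|\nabla u|^2+|\mathcal Lu|^2\big).
$$

*Proof.* By the symmetries, we may take $Q=(0,1)^2$, $e=\{x=0\}$ and $e'=\{x=1\}$. This may reverse $v$, which only changes the sign of the last term in (4) below. Put
$$
G=e^{-AH^2},\qquad \zeta=HG\cos\pi y .
$$
Both $\zeta$ and $1-G$ vanish on $\partial Q$. Since $\nabla^\perp(1-G)=2AHG\,v$, we have
$$
2A\zeta v=\nabla^\perp\big[(1-G)\cos\pi y\big]-\big(\pi(1-G)\sin\pi y,\ 0\big).
$$
The first field on the right is divergence free and tangent to $\partial Q$, so it is orthogonal to $\nabla u$ in $L^2(Q)$. Therefore
$$
\int_Q\zeta\,\mathcal Lu=\int_Q\nabla\zeta\cdot\nabla u-\frac\pi2\int_Q(1-G)\sin(\pi y)\,u_x .
$$
As $\int_Q\sin(\pi y)\,u_x=m_{e'}(u)-m_e(u)$, this reads
$$
m_{e'}(u)-m_e(u)=\int_QG\sin(\pi y)\,u_x+\frac2\pi\int_Q\big(\nabla\zeta\cdot\nabla u-\zeta\,\mathcal Lu\big). \tag{4}
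$$

Now $|\nabla\zeta|\le(1+2AH^2)G|\nabla H|+\pi HG$, and $(1+2t)^2e^{-t}$ is bounded for $t\ge0$. Hence
$$
G^2\sin^2\pi y+\zeta^2+|\nabla\zeta|^2\le CsG .
$$
By the symmetry between $x$ and $y$ and the inequality $\sin\pi x\ge2\min\{x,1-x\}$,
$$
\int_Q sG\le4\int_0^1\sin^2\pi y\int_0^\infty \exp\Big(-\frac{4A}{\pi^2}\,x^2\sin^2\pi y\Big)\,dx\,dy\le\frac C{\sqrt A}.
$$
The Cauchy–Schwarz inequality in (4) finishes the proof. ∎

**Proof of (2) and of the lower bound in (1).** Write $m_e=m_e(\varphi)\ge0$. On a cell $Q$, multiply $\mathcal L\varphi=\lambda\varphi$ by $|H|$ and integrate by parts. The drift term vanishes, and $\partial_\nu|H|=-|\nabla H|$ on $\partial Q$. Thus
$$
(2\pi^2-\lambda)\int_Q|H|\varphi=\sum_{e\subset\partial Q}m_e . \tag{5}
$$
In particular $\lambda\le2\pi^2$.

Consider one horizontal row of cells. Its leftmost edge lies on $\partial D$, so $m_e=0$ there. Each of the other $L$ vertical edges is reached by crossing at most $L$ cells. By Lemma 3 and Cauchy–Schwarz, each of them satisfies
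$$
m_e^2\le \frac{CL}{\sqrt A}\int_{\rm row}\big(|\nabla\varphi|^2+\lambda^2\varphi^2\big).
$$
Sum over these edges and over all rows, and argue in the same way with columns. By (3) and $\lambda\le2\pi^2$,
$$
\sum_e m_e^2\le\frac{CL^2}{\sqrt A}\,\lambda . \tag{6}
$$

Next, every $u\in H^1(Q)$ satisfies
$$
\int_Qu^2\le\frac1{4\pi^2}\int_Q|\nabla u|^2+C\Big(\int_Q|H||u|\Big)^2 .
$$
Otherwise there would be functions $u_n$ with $\|u_n\|_2=1$, $\|\nabla u_n\|_2\le2\pi$ and $\int_Q|H||u_n|\to0$, contradicting Rellich's theorem. The constant is the same for all cells. Apply this inequality to $\varphi$ and sum over the cells. Since $\lambda/4\pi^2\le\frac12$, we get
$$
\sum_Q\Big(\int_Q|H|\varphi\Big)^2\ge c .
$$

Squaring (5), summing over $Q$ and using (6) now gives
$$
(2\pi^2-\lambda)^2\le \frac{CL^2}{\sqrt A}\,\lambda . \tag{7}
$$
This proves (2). It also shows that either $\lambda\ge\pi^2$ or $\lambda\ge c\sqrt A/L^2$, which is the lower bound in (1) for $A\ge1$. For $A<1$, use $\lambda\ge2\pi^2/L^2$. ∎

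## 3. The upper bound

We already know that $\lambda\le2\pi^2$, which also settles the case $L=2$. It remains to prove $\lambda\le C\sqrt{1+A}/L^2$ for $N\ge2$.

**A general inequality.** Let $\rho\ge0$ be a function and $J$ a vector field, both in $C^1_c(D)$, such that
$$
\operatorname{div}J=Av\cdot\nabla\rho,\qquad J=0\ \text{ wherever }\rho=0 .
$$
The function $u=\log\varphi$ satisfies $\lambda=-\Delta u-|\nabla u|^2+Av\cdot\nabla u$. Also
$$
\int\rho\,Av\cdot\nabla u=-\int u\operatorname{div}J=\int J\cdot\nabla u .
$$
Integrating the equation for $u$ against $\rho$ and completing the square gives
$$
\lambda\int_D\rho=\int_D\Big((\nabla\rho+J)\cdot\nabla u-\rho|\nabla u|^2\Big)\le\int_{\{\rho>0\}}\frac{|\nabla\rho+J|^2}{4\rho}. \tag{8}
$$
The second test function $\rho$ will be a product of two staircases.

**The staircase.** Let $\delta=\frac14(1+A)^{-1/2}$. Define
$$
S(t)=\sin^2\frac{\pi(t+1)}4\quad\text{for }|t|\le1,
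$$
with $S=0$ for $t\le-1$ and $S=1$ for $t\ge1$. Then $S\in C^1$, the derivative $S'$ is even, and $0\le S'\le\frac\pi2\sqrt S$. For $|x|\le N$ put
$$
r(x)=\sum_{j=1}^{N-1}(2j-1)\,S\Big(\frac{N-|x|-j}{\delta}\Big),\qquad
q(x)=\int_{-N}^x\sin(\pi t)\,r'(t)\,dt .
$$

The function $r$ vanishes near $\pm N$. Moving inwards, it rises from $(j-1)^2$ to $j^2$ on the two *ramps* of length $2\delta$ centred at the integers $\pm(N-j)$. It is constant between ramps. If $I$ is the union of the ramps, then
$$
|I|\le2L\delta,\qquad \int r\ge\sum_{j=1}^{N-1}j^2\ge cL^3 . \tag{9}
$$

About the centre of each ramp, $r'$ is even and $\sin\pi t$ is odd. Each full ramp therefore contributes zero to $q$, so $q$ vanishes outside $I$. This cancellation is the point of the construction.

On a ramp with index $j$, evaluate $S$ at $(N-|x|-j)/\delta$. There
$$
r=(j-1)^2+(2j-1)S\ge j^2S,
$$
and so $|r'|\le\pi\sqrt r/\delta$. Integrating from the low end of the ramp and using $|\sin\pi t|\le\pi\delta$ gives
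$$
|q|\le\pi\delta(2j-1)S\le2\pi\delta\sqrt r .
$$
Since $A\delta\le1/(16\delta)$, we conclude that
$$
|r'|+A|q|\le\frac4\delta\,\sqrt r\;\mathbf 1_I . \tag{10}
$$

**Conclusion.** Take
$$
\rho=r(x)r(y),\qquad J=A\big(-q(x)r(y)\cos\pi y,\ \ r(x)q(y)\cos\pi x\big).
$$
From $q'(t)=\sin(\pi t)\,r'(t)$ we get $\operatorname{div}J=Av\cdot\nabla\rho$. By (10), $J$ vanishes wherever $\rho$ does, and
$$
|\nabla\rho+J|^2\le\frac{16}{\delta^2}\,\rho\,\big(\mathbf 1_I(x)r(y)+r(x)\mathbf 1_I(y)\big).
$$
Thus (8) gives $\lambda(\int r)^2\le8\delta^{-2}|I|\int r$. By (9),
$$
\lambda\le\frac{C}{\delta L^2}\le\frac{C\sqrt{1+A}}{L^2}.
$$
This completes the proof of Theorem 1. ∎

## 4. The exit time from a disc

From now on $A\ge2$. Let $\mathbb T=(\mathbb R/2\mathbb Z)^2$, and let $\chi_j$ be the mean-zero solution of $\mathcal L\chi_j=-Av_j$ on $\mathbb T$. The usual harmonic coordinates
$$
\Phi=(\Phi_1,\Phi_2)=(x+\chi_1,\ y+\chi_2)
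$$
satisfy $\mathcal L\Phi_j=0$. Put $g=|\nabla\Phi_1|^2+|\nabla\Phi_2|^2$. The trace $\sigma$ of the effective diffusion matrix is the mean of $g$ over $\mathbb T$.

By uniqueness, $\chi_1$ is odd about each line $x=k$ with $k\in\mathbb Z$. With the maximum principle, this gives
$$
\Phi_1=k\ \text{ on }\{x=k\},\qquad k\le\Phi_1\le k+1\ \text{ on }\{k\le x\le k+1\}. \tag{11}
$$
The same holds for $\Phi_2$ in the variable $y$, so $|\chi_j|\le1$.

On the unit disc, the function $\xi\mapsto\Phi_j(z+\xi/A)$ has bounded oscillation and solves an equation with drift of size at most $1$. The interior gradient estimate therefore gives $g\le CA^2$.

**The bounds on $\sigma$.** Apply Lemma 3 to $\Phi_1$ on $(0,1)^2$. By (11) its left side is $(2/\pi)^2$, so $\sigma\ge c\sqrt A$.

For the upper bound, take $S$ and $\delta$ from Section 3. Set $r_0(x)=k-1+S((x-k)/\delta)$ for $|x-k|\le\frac12$ and $k\in\mathbb Z$, and put
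$$
J_0=\Big(-A\cos\pi y\int_{1/2}^x\sin(\pi t)\,r_0'(t)\,dt,\ \ 0\Big).
$$
As before, $\operatorname{div}J_0=Av\cdot\nabla r_0$. Both $\nabla r_0$ and $J_0$ are $O(1/\delta)$ and are supported within distance $\delta$ of the lines $x=k$.

The periodic function $u=\Phi_1-r_0$ satisfies $\mathcal Lu=\operatorname{div}(\nabla r_0-J_0)$. Testing with $u$ gives $\|\nabla u\|_2\le\|\nabla r_0-J_0\|_2$, with norms taken on $\mathbb T$. Hence $\|\nabla\Phi_1\|_2^2\le C/\delta$. The same holds for $\Phi_2$, so $\sigma\le C\sqrt A$.

**Proof of Theorem 2(a).** We use a quadratic profile, as in [1], but write it in harmonic coordinates. Let $w$ solve
$$
\mathcal Lw=F:=g-\sigma\quad\text{on }\mathbb T,
$$
normalized to have median zero. We have $\|F\|_1\le C\sigma$ and $\|F\|_\infty\le CA^2$.

We bound $w$ by Talenti's level-set argument [10], which is unaffected by an incompressible drift (compare [11]). For $t>0$ let $\mu(t)=|\{w>t\}|$, so that $\mu(t)\le2$. At a regular value $t\in(0,\max w)$, integrate the equation over $\{w>t\}$. The drift term is $A\int_{\mathbb T} v\cdot\nabla(w-t)_+=0$, so
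$$
\int_{\{w=t\}}|\nabla w|\,d\ell=\int_{\{w>t\}}F\le C\min\{\sigma,A^2\mu(t)\}.
$$
The isoperimetric inequality on $\mathbb T$, Cauchy–Schwarz and the coarea formula give
$$
c\mu(t)\le\operatorname{length}(\{w=t\})^2\le-\mu'(t)\int_{\{w=t\}}|\nabla w|\,d\ell .
$$
By Sard's theorem, $1\le -C\mu'\min\{\sigma/\mu,A^2\}$ for almost every $t\in(0,\max w)$. Integrate in $t$, using that $\mu$ is decreasing, and repeat the argument for $-w$. This yields
$$
\|w\|_\infty\le C\int_0^2\min\{\sigma/m,A^2\}\,dm\le C\sigma\log A . \tag{12}
$$

Since $\mathcal L|\Phi|^2=-2g$, the function
$$
\tilde\tau=\frac{R^2-|\Phi|^2-2w}{2\sigma}
$$
satisfies $\mathcal L\tilde\tau=1$ exactly. By $|\chi_j|\le1$ and (12), it differs from $(R^2-|z|^2)/2\sigma$ by at most $C(R/\sigma+\log A)$ on $\overline{B_R}$. In particular $|\tau_R-\tilde\tau|$ obeys this bound on $\partial B_R$. By the maximum principle it obeys the same bound in $B_R$. ∎

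## 5. The exit time from the separatrices

We construct a supersolution on one cell and then reflect it.

**Lemma 4.** *Let $Q=(0,1)^2$ and let $A$ be sufficiently large. There is $U\in C^\infty(\overline Q)$ such that:*

* *$\mathcal LU\ge1$ and $0\le U\le C$ in $Q$;*
* *$U\le CA^{-1/2}\log A$ on $\partial Q$;*
* *$\partial_\nu U\ge0$ on the three edges other than $\{x=1\}$.*

*Proof. Step 1: the interior inequality.* Let
$$
f(h)=\int_0^h\log\frac4{\xi+1/A}\,d\xi,\qquad t=As .
$$
On $Q$ we have $f'(H)\ge1$ and $H\le s$. Hence
$$
\mathcal Lf(H)=\frac{|\nabla H|^2}{H+1/A}+2\pi^2Hf'(H)\ge\frac s{H+1/A}\ge\frac t{1+t}.
$$
This lower bound degenerates only near the corners. To correct it there, use $\Delta s=4\pi^2(1-s)$ and $|\nabla s|^2+|v|^2\le Cs$ to get
$$
\mathcal L\big(A^{-1}e^{-As}\big)=e^{-t}\big(\Delta s-A|\nabla s|^2-Av\cdot\nabla s\big)\ge e^{-t}(1-Ct)\ge1-\frac{Kt}{1+t},
$$
where $K$ is an absolute constant. Thus $V=Kf(H)+A^{-1}e^{-As}$ satisfies $\mathcal LV\ge1$ and $0\le V\le C$ in $Q$. On $\partial Q$,
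$$
V\le1/A,\qquad \partial_\nu V=-K\log(4A)\,|\nabla H| . \tag{13}
$$

*Step 2: the normal derivative.* We use Fourier modes of Childress's boundary-layer heat equation [3]. Put
$$
a=\tfrac\pi4\cos\pi x,\qquad b=\tfrac\pi4\cos\pi y,\qquad \omega=\tfrac{\pi^2}4,\qquad
E=\sqrt2\,(\cos a\sin b+i\sin a\cos b).
$$
On the edges $y=0$, $x=0$, $y=1$, $x=1$, the function $E$ equals $e^{ia}$, $ie^{-ib}$, $-e^{-ia}$, $-ie^{ib}$ respectively. So $E$ maps the first three edges onto the arc $\{e^{i\theta}:-\frac\pi4\le\theta\le\frac{5\pi}4\}$. Also $\partial_\nu E=0$.

Since
$$
v\cdot\nabla a=\omega\sin^2\pi x\cos\pi y,\qquad v\cdot\nabla b=-\omega\sin^2\pi y\cos\pi x,
$$
the four boundary formulas give $v\cdot\nabla E=i\omega|\nabla H|^2E$ on $\partial Q$. The difference of the two sides is a smooth function of $(a,b)\in[-\frac\pi4,\frac\pi4]^2$ that vanishes on the boundary of this square. It is therefore bounded by a constant times $(\frac{\pi^2}{16}-a^2)(\frac{\pi^2}{16}-b^2)$, which is a multiple of $H^2$. Moreover, $\nabla H\cdot\nabla a$ and $\nabla H\cdot\nabla b$ are $O(H)$. Thus on $Q$,
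$$
v\cdot\nabla E=i\omega|\nabla H|^2E+O(H^2),\qquad \nabla H\cdot\nabla E=O(H). \tag{14}
$$

For $n\ge1$ let $\kappa_n=e^{i\pi/4}\sqrt{n\omega}$, and set $W_n=E^ne^{-\kappa_nh}$ with $h=\sqrt A\,H$. Then
$$
e^{\kappa_nh}\mathcal LW_n=A\big(v\cdot\nabla E^n-in\omega|\nabla H|^2E^n\big)+\kappa_n\sqrt A\,\big(E^n\Delta H+2\nabla H\cdot\nabla E^n\big)-\Delta E^n .
$$
By (14), the right side is $O(h^2+h+1)$ for fixed $n$. Hence $W_n$ and $\mathcal LW_n$ are bounded uniformly in $A$. On $\partial Q$ we have $\partial_\nu W_n=\kappa_n\sqrt A\,|\nabla H|E^n$.

Fix a trigonometric polynomial $\operatorname{Re}\sum_{n=1}^{n_0}p_ne^{in\theta}$ that is at least $1$ on $[-\frac\pi4,\frac{5\pi}4]$. A Fejér mean of high order of a continuous, mean-zero periodic function equal to $2$ on this interval will do. For a large absolute constant $C_1$, put
$$
W=A^{-1/2}\Big(C_1+\operatorname{Re}\sum_{n=1}^{n_0}\frac{p_n}{\kappa_n}W_n\Big).
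$$
Then $0\le W\le CA^{-1/2}$ and $|\mathcal LW|\le CA^{-1/2}$ in $Q$, and $\partial_\nu W\ge|\nabla H|$ on the three edges.

By (13), the function $U=2\big(V+K\log(4A)\,W\big)$ has all the required properties once $A^{-1/2}\log A$ is small. ∎

**Proof of Theorem 2(b).** The argument is an analytic version of the random-walk picture given by reflection symmetry, as used in [7, 12].

Extend $U$ to the strip $|x|\le1$ by even reflection in $x=0$ and in the lines $y\in\mathbb Z$. The extension is Lipschitz. Because $\partial_\nu U\ge0$ on the edges of reflection, it satisfies $\mathcal LU\ge1$ weakly in the open strip. Translation by $(k,k)$ preserves $v$, so $U_k=U(x-k,y-k)$ satisfies the same inequality in $|x-k|<1$.

For integers $|k|\le N$ let $M_k=\max_y\tau(k,y)$, so that $M_{\pm N}=0$. For $|k|<N$, (11) and the weak maximum principle give
$$
\tau\le U_k+\frac{k+1-\Phi_1}2\,M_{k-1}+\frac{\Phi_1-k+1}2\,M_{k+1}\quad\text{in }D\cap\{|x-k|<1\}.
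$$
Evaluating on $x=k$ yields
$$
M_k\le CA^{-1/2}\log A+\tfrac12(M_{k-1}+M_{k+1}).
$$
By the discrete maximum principle,
$$
M_k\le C(N^2-k^2)A^{-1/2}\log A\le C\eta .
$$

For horizontal lines, exchange $x$ and $y$. This reverses $v$, and the same argument applies after shifting $U_k$ and $\Phi_1$ vertically by one unit. So $\tau\le C\eta$ on all edges. Finally, in each cell, comparison with a reflected copy of $U$ gives $\tau\le C\eta+C$. ∎

## 6. The exit-time statements of [1]

**Averaging regime.** Here $\eta\le C/\log L$. Treating $L\le A^{1/8}$ and $L>A^{1/8}$ separately shows that $\eta\to0$. By Theorem 2(b), $\tau$ is uniformly bounded and tends to zero on the separatrices. On the separatrices we also have
$$
\tau^2\le C\eta^2\le C\frac{L^2}{\sqrt A}\log A\log L
$$
for large $A$. This is [1, Theorem 1.3].

**Homogenization regime.** Let $A\asymp L^{4-\alpha}$ with $0<\alpha<4$, and let $R\asymp L$. Then $LA^{-1/4}\asymp L^{\alpha/4}$, so the error in Theorem 2(a) is $o(LA^{-1/4})$. This gives [1, Proposition 1.5], where the error is $O(LA^{-1/4})$.

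The error is in particular $o(L^2/\sqrt A)$. Since $B_{L/2}\subset D\subset B_L$, we have $\tau_{L/2}\le\tau\le\tau_L$ in $B_{L/2}$. For each fixed $\varepsilon>0$ and large $L$, it follows that $\tau\asymp L^2/\sqrt A$ on $\{|z|\le(1-\varepsilon)L/2\}$. This is [1, Theorem 1.4].
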